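\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\h}{\mathfrak h}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\EXPSPACE}{\mathsf{EXPSPACE}}
\newcommand{\lend}{{\vdash}}

\title[The complexity of linking of letters]{The complexity of linking of letters in three-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a closed hyperbolic three-manifold for which it is $\PSPACE$-complete to decide whether a power of a given word lies in a given term of the lower central series of the fundamental group. Equivalently, it is $\PSPACE$-complete to decide whether the letter-linking invariants of a word vanish up to a given weight. Unconditionally, some words of quadratic length are detected only by sums of exponentially many linking symbols, whereas in a free group one symbol always suffices. The lower central quotients of the same group contain torsion elements of doubly exponential order.
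\end{abstract}

\maketitle

\section{Introduction}

The depth of a word in the lower central series of a free group can be found by counting. Exponent sums give the first obstructions. When they vanish, we count the occurrences of one letter that are enclosed by cancelling occurrences of another, and the process can be repeated. Monroe and Sinha \cite{MS20} encode these counts by symbols, and prove that they span the rational duals of the lower central quotients.

Relations force the counts to come in packages. In the genus-two surface group $\langle a,b,c,d \mid [a,b]=[c,d]\rangle$, the linking number of $a$ with $b$ is not well defined, and neither is that of $c$ with $d$, but their sum is. Monroe and Sinha conjectured that such combinations give a complete set of invariants for every finitely presented group. This has been established by Gadish \cite{Gad23} and by Gadish, Ozbek, Sinha and Walter \cite{GOSW24}. The second of these papers gives an algorithm to decide whether a power of a word lies in a given term of the series. Friedman, Gadish, Koytcheff, Sinha and Walter \cite{FGKSW26} apply the theory to links, and propose to extend it to links in arbitrary three-manifolds.

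Ease of calculation was one of the original reasons for introducing these invariants. So we ask how large the packages must be, and how hard it is to decide whether they vanish. One might expect three-manifold groups to be tame in both respects. The word problem in a closed hyperbolic three-manifold group, for example, is solvable in linear time.

We show that they are not. Our main result, Theorem~\ref{main}, produces a single closed hyperbolic three-manifold $M$ with the following properties.
\begin{itemize}
\item Given a word $w$ and an integer $k$ in unary, it is $\PSPACE$-complete to decide whether some power of $w$ lies in $\gamma_{k+1}\pi_1M$. No finitely presented group is harder.
\item For infinitely many $k$ there is a word of length $O(k^2)$ that is detected in weight $k$, but only by combinations of at least $2^{k/2-O(\log k)}$ symbols.
\item For every $k\ge4$, the quotient $\gamma_k/\gamma_{k+1}$ has an element of order $2^{2^{k-3}}-1$.
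\end{itemize}
The second and third statements use no hypotheses from complexity theory.

The construction rests on three observations. First, the moves of a Turing machine can be written as quadratic Lie relations, with two commuting families of letters holding the two halves of the tape. Second, an input of length $m$ can be loaded by a commutator of length $m^2$, although the obvious commutator has length about $2^m$. Third, only the leading terms of the relations need to hold in the manifold, and this can be arranged by surgery.

We leave two cases open. Our method does not apply to link complements in $S^3$. For membership of $w$ itself, rather than of a power, we prove hardness but no matching upper bound.

\tableofcontents

\section{Invariants and their cost}

\subsection{Basic definitions}

We write $[g,h]=g^{-1}h^{-1}gh$, and longer brackets are left-normed, so $[g,h,\ell]=[[g,h],\ell]$. Set $\gamma_1G=G$ and $\gamma_{k+1}G=[\gamma_kG,G]$. The quotients $\gr_kG=\gamma_kG/\gamma_{k+1}G$ form a graded Lie ring $\gr G$. If $F$ is a free group, then $\gr F$ is a free Lie ring. Our indices exceed those of \cite{MS20} by one, so that the \emph{weight} $k$ is the number of letters in a bracket. The different commutator convention used there gives the same Lie ring.

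\begin{definition}
A \textbf{tree of weight $k$} for a finitely generated free group $F$ is a tree with $k$ vertices, whose edges are oriented and whose vertices are labelled by homomorphisms $F\to\Q$.
\end{definition}

We use the configuration pairing of Sinha and Walter \cite{SW11}. It assigns to each tree $T$ of weight $k$ a functional $\langle T,-\rangle$ on $\gr_kF$, taken to be zero in other weights, and these functionals span $\operatorname{Hom}(\gr_kF,\Q)$. A tree with one vertex pairs by evaluating its label. In general
\begin{equation}\label{cobracket}
\langle T,[\xi,\eta]\rangle=\sum_{e}\Bigl(\langle T_e',\xi\rangle\langle T_e'',\eta\rangle-\langle T_e'',\xi\rangle\langle T_e',\eta\rangle\Bigr).
\end{equation}
The sum is over the $k-1$ edges of $T$, and $e$ points from the component $T_e'$ of $T\setminus e$ to the component $T_e''$. By \cite[Sections 4 and 5]{MS20}, the letter-linking function of a symbol with $k$ letters is given on $\gamma_kF$ by pairing with one tree. A lower bound on the number of trees is therefore a lower bound on the number of symbols.

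\begin{definition}
Let $F\to G$ be a surjection. A \textbf{linking invariant of weight $k$} for $G$ is a rational linear combination of trees whose functional on $\gr_kF$ factors through $\gr_kG$. Its \textbf{size} is the number of trees that occur. It \textbf{detects} an element of $\gamma_kG$ if it is nonzero on the class of that element.
\end{definition}

Since $\gr_kF\to\gr_kG$ is onto, an element is detected by some invariant exactly when its class in $\gr_kG$ has infinite order. If $G=F$, then an invariant of size one will do.

\begin{definition}
Fix a finite generating set of $G$. The input to each of the following problems is a word $w$ and an integer $k$ written in unary.
\begin{itemize}
\item $\mathrm{LCS}(G)$ asks whether $w\in\gamma_{k+1}G$.
\item $\mathrm{LCS}_\Q(G)$ asks whether $w^n\in\gamma_{k+1}G$ for some $n\ge1$.
\end{itemize}
In the \textbf{compressed} versions, $k$ is written in binary and $w$ is given by a straight-line program. Such a program is a list of definitions, each of which is a generator, the inverse of an earlier entry, or the product of two earlier entries.
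\end{definition}

The problem $\mathrm{LCS}_\Q(G)$ is the one solved by the algorithm of \cite{GOSW24}. Its answer is yes exactly when all letter-linking functions of weight at most $k$ that descend to $G$ vanish on $w$.

\subsection{An example}

\begin{example}\label{first}
Let $G=\langle v,a,b\mid [a,b]=1,\ [v,a]=[v,b]\rangle$. In $\gr G$ the operators $[-,a]$ and $[-,b]$ commute, by the Jacobi identity. Hence in $\gr_4G$ we have
\[
[v,a,a,a]=[v,a,a,b]=[v,a,b,b]=[v,b,b,b].
\]
Each equality replaces the innermost $a$ by $b$, and then moves this $b$ past the remaining $a$'s. We can read $v$ as the head of a machine, the $a$'s as the cells to its right, and the $b$'s as the cells to its left. The display then shows the head crossing a tape of three cells.
\end{example}

A linking invariant must take the same value at all stages of such a journey. Once the head is allowed to remember and to write, the journey can be exponentially long in the weight, and many journeys can merge.

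\subsection{An upper bound}

\begin{proposition}\label{upper}
For every finitely presented group $G$, the problem $\mathrm{LCS}_\Q(G)$ is in $\PSPACE$, and its compressed version is in $\EXPSPACE$.
\end{proposition}

\begin{proof}
Let $G=\langle X\mid r_1,\dots,r_t\rangle$, and let $I$ be the augmentation ideal of $\Q G$. By the theorem of Jennings and Hall on rational dimension subgroups \cite[Chapter IV]{Pas79}, a positive power of $w$ lies in $\gamma_{k+1}G$ if and only if $w-1\in I^{k+1}$.

Let $\mu$ be the Magnus expansion $x\mapsto1+x$, with values in $\Q\langle X\rangle$ truncated above degree $k$. It identifies $\Q G/I^{k+1}$ with the quotient of this truncated algebra by the ideal generated by the elements $\mu(r_j)-1$. So we must decide whether $\mu(w)-1$ is in the span of the elements $\alpha(\mu(r_j)-1)\beta$, where $\alpha$ and $\beta$ are monomials of degree at most $k$.

This is a linear system with $2^{O(k)}$ rows and columns. Each of its entries can be computed in polynomial time. Indeed, the coefficient of a monomial of degree $i$ in the Magnus expansion of a word is the corner entry of a product of unitriangular matrices of size $i+1$, one for each letter of the word.

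Solvability over $\Q$ of an integer linear system of bit size $N$ can be decided in space $O(\log^2N)$; see \cite{ABO99}. We run this algorithm, recomputing an entry whenever it is requested. The space used is polynomial in $|w|+k$.

For the compressed problem, first expand the input. This increases its size at most exponentially.
\end{proof}

\section{Machines and commutator identities}

\subsection{Machines}

In the following model the head sits between two cells, and each move carries it across one cell.

\begin{definition}
A \textbf{machine} consists of a finite alphabet $\Sigma$, a finite set $S$ of states, and a set of rules. Each state faces either right or left. For each $(s,c)\in S\times\Sigma$ there is at most one \textbf{rule}
\[
(s,c)\longrightarrow(s',c';\lambda),\qquad s'\in S,\quad c'\in\Sigma,\quad\lambda\in\{0,1,2\}.
\]
We call $\lambda$ the \textbf{multiplier} of the rule.

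A \textbf{configuration} is a triple $(s,\alpha,\beta)\in S\times\Sigma^*\times\Sigma^*$. The words $\alpha$ and $\beta$ list the cells to the right and to the left of the head, nearest first. The rule above makes the \textbf{moves}
\begin{align*}
(s,c\alpha,\beta)&\longrightarrow(s',\alpha,c'\beta)&&\text{if $s$ faces right},\\
(s,\alpha,c\beta)&\longrightarrow(s',c'\alpha,\beta)&&\text{if $s$ faces left}.
\end{align*}
Each configuration has at most one move. Following these moves for as long as possible gives the \textbf{run} of the configuration, which may be finite or infinite.
\end{definition}

A deterministic one-tape Turing machine that stays within its initial cells can be put in this form. We simulate a step by crossing the cell being read and rewriting it. If the Turing machine turns around, we then cross back over that cell without changing it. We will therefore describe machines informally, and specify only the multipliers that differ from $1$.

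\subsection{Module identities}

Let $R$ be the ring generated by elements $a_c$ and $b_c$, for $c\in\Sigma$, subject to $a_cb_d=b_da_c$. For a word $\alpha=c_1\cdots c_i$ we write $a_\alpha=a_{c_1}\cdots a_{c_i}$, and similarly for $b_\alpha$. The products $a_\alpha b_\beta$ form a $\Z$-basis of $R$.

\begin{definition}
The \textbf{module of a machine} is the right $R$-module $W$ with generators $v_s$, for $s\in S$, and one relation for each rule:
\begin{equation}\label{modrel}
\begin{aligned}
v_sa_c&=\lambda\,v_{s'}b_{c'}&&\text{if $s$ faces right},\\
v_sb_c&=\lambda\,v_{s'}a_{c'}&&\text{if $s$ faces left}.
\end{aligned}
\end{equation}
We grade $R$ and $W$ by giving all of $a_c$, $b_c$ and $v_s$ weight one.
\end{definition}

We identify $(s,\alpha,\beta)$ with $v_sa_\alpha b_\beta$. Multiplying \eqref{modrel} by the basis elements of $R$ gives a presentation of $W$ as an abelian group. The generators are the configurations, and there is one relation $D=\lambda D'$ for each move $D\to D'$ with multiplier $\lambda$.

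\begin{lemma}\label{runs}
Let $C$ be a configuration.
\begin{enumerate}
\item If the run of $C$ has a move with multiplier $0$, then $C=0$ in $W$.
\item If all multipliers in the run of $C$ are $1$, then $C$ has infinite order in $W$, and it equals every configuration in its run.
\item Suppose that the run returns to $C$, and that the product of the multipliers up to the first return is $\Lambda\ge2$. Then $C$ has order $\Lambda-1$ in $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1), the equalities in (2), and the equation $(\Lambda-1)C=0$ in (3) follow by applying the relations along the run. It remains to bound the orders from below.

For (2), define an integer $f(D)$ for each configuration $D$. If the run of $D$ never meets the run of $C$, set $f(D)=0$. Otherwise let $f(D)$ be the product of the multipliers used before it first does so. An empty product is $1$.

Consider a move $D\to D'$ with multiplier $\lambda$. If $D$ is not on the run of $C$, then $f(D)=\lambda f(D')$ by definition. If $D$ is on that run, then so is $D'$, and $f(D)=f(D')=\lambda=1$. Thus $f$ defines a homomorphism $W\to\Z$ with $f(C)=1$.

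For (3), let $f(D)$ be the product of the multipliers used before the run of $D$ first reaches $C$, and let $f(D)=0$ if it never does. In particular $f(C)=1$. The equation $f(D)=\lambda f(D')$ holds for every move with $D\ne C$. For $D=C$ it reads $1=\Lambda$. So $f$ defines a homomorphism $W\to\Z/(\Lambda-1)$ with $f(C)=1$.
\end{proof}

We now pass from the module to a group and to a Lie ring. Let $X$ be the set of all the symbols $a_c$, $b_c$ and $v_s$.

\begin{definition}
The \textbf{group of a machine} is the group $G$ with generating set $X$ and the following relators:
\begin{itemize}
\item $[a_c,b_d]$, for all $c,d\in\Sigma$;
\item $[v_s,a_c]\,[b_{c'},v_{s'}]^\lambda$, for each rule in which $s$ faces right;
\item $[v_s,b_c]\,[a_{c'},v_{s'}]^\lambda$, for each rule in which $s$ faces left.
\end{itemize}
Each relator is a product of commutators of generators. Let $\h$ be the free Lie ring on $X$ modulo the corresponding sums of brackets. There is a natural map $\h\to\gr G$.
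\end{definition}

Since $[a_c,b_d]=0$ in $\h$, the formulas $\xi\cdot a_c=[\xi,a_c]$ and $\xi\cdot b_c=[\xi,b_c]$ make $\h$ a right $R$-module. The remaining relations of $\h$ are exactly \eqref{modrel}. So $v_s\mapsto v_s$ defines a map of graded $R$-modules
\[
\iota\colon W\longrightarrow\h .
\]
If $P$ is a Lie polynomial in the $a_c$, we may also view it as an element of $R$ by expanding its brackets. Induction using the Jacobi identity gives
\begin{equation}\label{action}
[\iota(\omega),P]=\iota(\omega P)\qquad(\omega\in W).
\end{equation}

\begin{proposition}\label{split}
The composite $W\xrightarrow{\ \iota\ }\h\to\gr G$ has a graded additive left inverse.
\end{proposition}

\begin{proof}
Let $\epsilon\colon R\to\Z$ be the augmentation. Make $A=R\oplus W$ into a graded associative ring by
\[
(r,\omega)(r',\omega')=\bigl(rr',\ \omega r'+\epsilon(r)\omega'\bigr).
\]
Thus $W\cdot W=0$, and the $a_c$ and $b_c$ annihilate $W$ from the left. Let $\widehat A$ be the completion of $A$ with respect to weight. Send each $x\in X$ to the unit $1+x$ of $\widehat A$.

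The images of $a_c$ and $b_d$ commute. If $y$ is one of the $a_c$ or $b_c$, then $(1+y)^{-1}v_s=v_s$, and therefore
\[
[1+v_s,\,1+y]=(1-v_s)\bigl(1+v_s(1+y)\bigr)=1+v_sy .
\]
The relator of a right-facing rule is thus sent to $1+v_sa_c-\lambda v_{s'}b_{c'}$, which is $1$. Left-facing rules are treated in the same way. We obtain a homomorphism $G\to1+\widehat A_{\ge1}$.

This homomorphism carries $\gamma_kG$ into $1+\widehat A_{\ge k}$. Taking terms of weight $k$ gives a map of Lie rings $\gr G\to A$ that sends each generator to itself. For $\omega\in W$ and $y$ as above, we have $\omega y-y\omega=\omega y$ in $A$. So the composite $W\to\gr G\to A$ is the inclusion of $W$. Following $\gr G\to A$ by the projection to $W$ gives the left inverse.
\end{proof}

\subsection{Commutator identities}

The configuration $v_sa_{c_1}\cdots a_{c_m}$ is represented by the left-normed commutator $[v_s,a_{c_1},\dots,a_{c_m}]$. This word has exponential length, so it is useless for a polynomial-time reduction. A balanced commutator is short, but it loads many rearrangements of the input at once. We label the letters so that the machine can recognize the unwanted rearrangements and discard them.

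Suppose that $\Sigma$ contains the set $\Sigma_0=\{0,1\}\times\Z/3$. We call the second coordinate of a letter its \textbf{phase}.

\begin{definition}
A word in $\Sigma_0$ is \textbf{in phase} if the phase of each letter after the first exceeds that of its predecessor by $1$ modulo $3$.

Let $m$ be a power of two, and let $u=u_0\cdots u_{m-1}\in\{0,1\}^m$. The \textbf{code} of $u$ is the word $\tilde u=c_0\cdots c_{m-1}$, where $c_i=(u_i,\,i\bmod3)$. The \textbf{balanced commutator} $p_u$ is the commutator whose bracketing is the perfect binary tree with leaves $a_{c_0},\dots,a_{c_{m-1}}$, in this order. Let $P_u\in R$ be the corresponding Lie polynomial.
\end{definition}

Each level of the tree multiplies length by four, so $p_u$ has length at most $m^2$.

\begin{lemma}\label{phase}
The difference $P_u-a_{\tilde u}$ is an integer combination of monomials $a_\alpha$, where each $\alpha\in\Sigma_0^m$ is not in phase.
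\end{lemma}

\begin{proof}
A term in the expansion of $P_u$ is obtained by choosing a set of internal vertices of the tree and exchanging the two subtrees at each chosen vertex. The empty choice gives $+a_{\tilde u}$.

For any other choice, take a chosen vertex with no chosen descendant. Let its leaves be numbered $i,\dots,i+2^j-1$. In the resulting term, leaf $i+2^j-1$ is immediately followed by leaf $i$. The phase changes there by $1-2^j$. This is not congruent to $1$ modulo $3$, so the term is not in phase.
\end{proof}

\section{Realization by three-manifolds}

The group of a machine need not be a three-manifold group. We place the Lie ring of a three-manifold group between $\h$ and $\gr G$ instead. The construction is a variant of Sullivan's realization of cup products \cite{Sul75}, arranged so that there is also a map to $G$.

\begin{proposition}\label{realize}
Let $G=\langle X\mid r_1,\dots,r_t\rangle$ be a finite presentation in which
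\[
r_j=\prod_{i=1}^{g_j}[x_{ji},y_{ji}],\qquad x_{ji},y_{ji}\in X .
\]
Let $\h$ be the free Lie ring on $X$ modulo the elements $\sum_i[x_{ji},y_{ji}]$. Then there is a closed oriented hyperbolic three-manifold $M$ for which the natural map $\h\to\gr G$ factors through maps of graded Lie rings
\[
\h\longrightarrow\gr\pi_1M\longrightarrow\gr G .
\]
\end{proposition}

\begin{proof}
We first construct a manifold that need not be hyperbolic. Let $N$ be a connected sum of copies of $S^1\times S^2$, with $\pi_1N$ free on $X$.

Let $\Sigma_j$ be a compact oriented surface of genus $g_j$ with one boundary component. Choose a basis $e_{ji},f_{ji}$ of its fundamental group in which the boundary is $\prod_i[e_{ji},f_{ji}]$. Each $\Sigma_j$ is a disk with bands, so it is a thin neighborhood of a graph. By general position we may embed these surfaces disjointly in $N$ so that, along a path to the basepoint, $e_{ji}$ represents $x_{ji}$ and $f_{ji}$ represents $y_{ji}$. We may also represent each $x\in X$ by a based loop $\ell_x$ that misses all the surfaces.

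Let $E$ be the exterior of the link $\bigcup_j\partial\Sigma_j$. Let $M_0$ be the result of surgery on this link, with the framings given by the surfaces.

\smallskip
\emph{The map to $G$.} The composite $\pi_1E\to\pi_1N\to G$ kills the $j$th surgery curve, because that curve is freely homotopic in $N$ to $r_j$. So it descends to a homomorphism $\pi_1M_0\to G$ that sends $\ell_x$ to $x$.

\smallskip
\emph{The map from $\h$.} The kernel of $H_1E\to H_1N$ is generated by the meridians of the link. Intersection with $\Sigma_l\cap E$ defines a homomorphism $H_1E\to\Z$. It takes the value $\pm1$ on the $l$th meridian and vanishes on the others. Hence a class in the kernel is zero as soon as its intersection number with each of the surfaces is zero.

Push $e_{ji}$ off $\Sigma_j$ in the normal direction. The resulting curve misses all the surfaces, as does $\ell_{x_{ji}}$, and these two curves are homologous in $N$. They are therefore homologous in $E$, and so in $M_0$. In the same way, $f_{ji}$ is homologous in $M_0$ to $\ell_{y_{ji}}$.

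The surgery caps off $\Sigma_j$, so $\prod_i[e_{ji},f_{ji}]=1$ in $\pi_1M_0$. The bracket $\gr_1\times\gr_1\to\gr_2$ depends only on homology classes. We conclude that
\[
\sum_i[\ell_{x_{ji}},\ell_{y_{ji}}]=0\quad\text{in }\gr_2\pi_1M_0 .
\]
Thus $x\mapsto\ell_x$ defines a map $\h\to\gr\pi_1M_0$. Its composite with the map to $\gr G$ is the natural one, since this is true on generators.

\smallskip
\emph{Hyperbolicity.} By a theorem of Myers \cite{Mye83}, every closed oriented three-manifold is homology cobordant to a hyperbolic one. Let $V$ be a homology cobordism from $M_0$ to a hyperbolic manifold $M$.

Stallings' theorem \cite{Sta65} says that a homomorphism of groups which is an isomorphism on $H_1$ and a surjection on $H_2$ induces isomorphisms on all lower central quotients. It applies to both boundary inclusions of $V$, since the second homology of a space surjects onto that of its fundamental group. So $\gr\pi_1M_0\cong\gr\pi_1V\cong\gr\pi_1M$.
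\end{proof}

Apply this to the group of a machine, and put $\pi=\pi_1M$. For each $x\in X$, fix a word in the generators of $\pi$ that represents the image of $x$ in $\gr_1\pi$. From now on we read iterated commutators in $X$ as words in $\pi$ by this substitution, which increases length by a bounded factor. A commutator of weight $k$ then lies in $\gamma_k\pi$ and represents the image of the corresponding bracket of $\h$. Propositions~\ref{split} and~\ref{realize} give the following.

\begin{corollary}\label{embed}
For every machine there is a closed hyperbolic three-manifold, with fundamental group $\pi$, such that the composite $W\to\h\to\gr\pi$ embeds $W$ as a graded direct summand of the abelian group $\gr\pi$.
\end{corollary}

We identify $W$ with its image.

\section{The main theorem, and consequences}

\subsection{Proof of the main theorem}

\begin{theorem}\label{main}
There is a closed oriented hyperbolic three-manifold whose fundamental group $\pi$ has the following properties, for any finite generating set.
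\begin{enumerate}
\item $\mathrm{LCS}_\Q(\pi)$ is $\PSPACE$-complete, and its compressed version is $\EXPSPACE$-complete. The problem $\mathrm{LCS}(\pi)$ is $\PSPACE$-hard, and its compressed version is $\EXPSPACE$-hard.
\item Let $m$ be a power of two, and let $k=2m+3$. There is a word $z_m\in\gamma_k\pi$, of length $O(k^2)$, whose class in $\gr_k\pi$ has infinite order and for which the following hold.
\begin{enumerate}
\item Every linking invariant of weight $k$ that detects $z_m$ has size at least $2^m/(4m+4)$.
\item Let $\rho$ be a representation of $\pi$ of dimension $d$, over any field, in which every product $(\rho(g_0)-1)\cdots(\rho(g_k)-1)$ is zero. If $\rho(z_m)\ne1$, then $d\ge2^{m-1}$.
\end{enumerate}
\item For every $k\ge4$, the group $\gr_k\pi$ has an element of order $2^{2^{k-3}}-1$.
\end{enumerate}
\end{theorem}

We use three programs. They have disjoint sets of states, and together they form one machine. Its alphabet contains $\Sigma_0$, markers $\lend$ and $\#$, a blank $\square$, the digits $0$ and $1$, and any work symbols that are needed. Program $i$ starts in a right-facing state $s_i$, to the left of all the cells. We write $v_i$ for $v_{s_i}$.

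For the first program, fix a universal deterministic Turing machine $\mathcal U$ that never leaves its initial cells. Its input has the form $z10\cdots0$, where the binary word $z$ encodes a Turing machine and an input for it. It simulates that computation in the available cells, and rejects if it runs out of room. There is a fixed polynomial $q$ such that $q(|z|+s)$ cells are enough to simulate a computation that uses space $s$.

\smallskip
\noindent\textbf{Program 1.} The tape is $\lend\,\alpha\,\#$, with $\alpha\in\Sigma_0^m$. Scan $\alpha$, and make a move with multiplier $0$ if it is not in phase. Otherwise run $\mathcal U$ on the first coordinates of the letters of $\alpha$. Make a move with multiplier $0$ if $\mathcal U$ accepts.

\smallskip
\noindent\textbf{Program 2.} The tape is $\lend\,\alpha\,\#\,\beta$, with $\alpha,\beta\in\Sigma_0^m$. Scan $\alpha$, and make a move with multiplier $0$ if it is not in phase. Otherwise repeat the following step. Replace the first nonblank letter of $\alpha$ by a blank, and then do the same for $\beta$, making a move with multiplier $0$ if the two letters differ. When $\alpha$ is entirely blank, return to the left end and stop in a fixed state.

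\smallskip
\noindent\textbf{Program 3.} The tape is $\lend\,\alpha\,\#$, with $\alpha\in\{0,1\}^m$. Cross $\lend$ with multiplier $2$. Add one to the binary number $\alpha$ modulo $2^m$. Then return to the left of $\lend$ and enter $s_3$, which is not entered at any other time.

\smallskip
All other multipliers are $1$. Let $\pi$ be the group given by Corollary~\ref{embed} for this machine.

\begin{proof}[Proof of Theorem~\ref{main}(1)]
The upper bounds are Proposition~\ref{upper}. For the lower bounds, let $m$ be a power of two and $u\in\{0,1\}^m$. Put $k=m+3$ and
\[
w_u=[v_1,\ a_{\lend},\ p_u,\ a_\#]\in\gamma_k\pi .
\]
This word has length $O(m^2)$. By \eqref{action}, its class in $\gr_k\pi$ is $v_1a_{\lend}P_ua_\#\in W$.

Expand $P_u$ by Lemma~\ref{phase}. Each term that is not in phase gives a configuration whose run has a move with multiplier $0$. These terms vanish by Lemma~\ref{runs}(1). So the class of $w_u$ is the single configuration $v_1a_{\lend}a_{\tilde u}a_\#$.

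If $\mathcal U$ accepts $u$, this configuration is zero, and $w_u\in\gamma_{k+1}\pi$. If not, then all multipliers in its run are $1$, and it has infinite order by Lemma~\ref{runs}(2). In that case no positive power of $w_u$ lies in $\gamma_{k+1}\pi$. Thus $\mathrm{LCS}(\pi)$ and $\mathrm{LCS}_\Q(\pi)$ give the same answer on $(w_u,k)$, and it is yes exactly when $\mathcal U$ accepts $u$.

Now take a language decided in polynomial space, and an instance of it. Encode the deciding machine and the instance by a word $z$. Pad $z$ to a word $u=z10\cdots0$ whose length $m$ is a power of two, large enough for the simulation and polynomial in the size of the instance. The pair $(w_u,k)$ can be written in polynomial time. This proves $\PSPACE$-hardness.

For a language decided in exponential space, do the same with $\log m$ polynomial in the size of the instance. A subcommutator of $p_u$ whose leaves all lie in the final block of zeros is determined by its height and its first phase. So there are at most $3(1+\log_2m)$ distinct subcommutators of this kind. There are $O(|z|+\log m)$ others. Hence a straight-line program for $w_u$, and the binary expansion of $k$, can be written in polynomial time. This proves $\EXPSPACE$-hardness.
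\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
For $u\in\{0,1\}^m$, put $g_u=[v_2,a_{\lend},p_u,a_\#]\in\gamma_{m+3}\pi$. By \eqref{action}, the class of $[g_u,p_{u'}]$ in $\gr_k\pi$ is
\[
v_2\,a_{\lend}\,P_u\,a_\#\,P_{u'}\in W .
\]
Expand both Lie polynomials. Program 2 kills a term unless $\alpha$ is in phase and $\beta=\alpha$. By Lemma~\ref{phase}, no term survives if $u\ne u'$. If $u=u'$, exactly one term survives, and it has coefficient one.

The run of the surviving term has all multipliers equal to $1$. It ends in a configuration $Z_m$, with tape $\lend\,\square^m\,\#\,\square^m$, that does not depend on $u$. Lemma~\ref{runs}(2) shows that $Z_m$ has infinite order, and that in $\gr_k\pi$
\begin{equation}\label{identity}
[g_u,p_{u'}]=\begin{cases}Z_m&\text{if }u=u',\\ 0&\text{if }u\ne u'.\end{cases}
\end{equation}
Let $z_m=[g_u,p_u]$ for any one choice of $u$. It has length $O(m^2)$.

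For (a), let $\Phi=\sum_{i=1}^Nc_iT_i$ be a linking invariant with $\Phi(z_m)\ne0$. By \eqref{identity}, the matrix
\[
\bigl(\Phi([g_u,p_{u'}])\bigr)_{u,u'}
\]
is a nonzero multiple of the identity matrix of size $2^m$. On the other hand, \eqref{cobracket} writes the contribution of each tree as a sum of $2(k-1)$ matrices of rank at most one. So $2(k-1)N\ge2^m$, which is the stated bound.

For (b), note that $\rho$ is trivial on $\gamma_{k+1}\pi$. Put $A_u=\rho(g_u)-1$ and $B_u=\rho(p_u)-1$. In any group ring we have
\[
[g,h]-1=g^{-1}h^{-1}\bigl((g-1)(h-1)-(h-1)(g-1)\bigr).
\]
For $g=g_u$ and $h=p_{u'}$, the expression in the large parentheses lies in the $k$th power of the augmentation ideal. By the hypothesis on $\rho$, the factor $g^{-1}h^{-1}$ can then be dropped, giving
\[
\rho([g_u,p_{u'}])-1=A_uB_{u'}-B_{u'}A_u .
\]
Choose a position $(i,j)$ at which $\rho(z_m)-1$ is nonzero. By \eqref{identity}, the $(i,j)$ entries of the left side, as $u$ and $u'$ vary, form a nonzero multiple of the identity matrix of size $2^m$. The $(i,j)$ entries of the right side form a matrix of rank at most $2d$. So $2d\ge2^m$.
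\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(3)]
Put $m=k-3$, and consider the configuration $C=v_3a_{\lend}a_0^ma_\#$, which has weight $k$. Its run first returns to $C$ after $2^m$ additions. The product of the multipliers up to that point is $2^{2^m}$. By Lemma~\ref{runs}(3), $C$ has order $2^{2^m}-1$ in $W$. By Corollary~\ref{embed}, it has the same order in $\gr_k\pi$.
\end{proof}

\subsection{Comparison with free groups and with earlier work}

The contrast with a free group $F$ is sharp in each part of the theorem.
\begin{itemize}
\item The problem $\mathrm{LCS}(F)$ is solvable in polynomial time. Each homogeneous part of the Magnus expansion of a word is computed by an algebraic branching program of polynomial size, and Raz and Shpilka \cite{RS05} test such programs for vanishing.
\item A nonzero class in $\gr_kF$ is detected by one symbol. It is also detected by a unitriangular representation of dimension $k+1$, built from one of its Magnus coefficients.
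\item The groups $\gr_kF$ are torsion-free.
\end{itemize}
Unitriangular representations of dimension $k+1$ are the ones that correspond to defining systems for Massey products \cite{Dwy75}. Part (2b) shows that for $\pi$ they do not suffice to detect $\gr_k$, even if the entries are replaced by matrix blocks of polynomial size.

For general groups, algorithms for lower central quotients go back to Chen, Fox and Lyndon \cite{CFL58}. When the nilpotency class is fixed, the word problem has very low complexity \cite{MMNV15,MW17}. So the difficulty in Theorem~\ref{main} comes entirely from letting the weight vary. It does not come from the word problem in $\pi$, which is solvable in polynomial time even for compressed words \cite{HLS19}. By the space hierarchy theorem, part (1) shows unconditionally that the compressed lower central problem has no such algorithm.

The ingredients of our construction have precedents. Anick \cite{Ani89} encoded computations in finitely presented graded algebras, in order to prove that rational homotopy groups are $\#\mathsf P$-hard to compute. Encoding the configurations of a machine in an abelian normal subgroup is the method of Kharlampovich; see \cite{KMS17}. Balanced commutators are used to keep words short in Barrington's theorem \cite{Bar89}. The rank argument in part (2) is a standard one for noncommutative computation \cite{Nis91}. What we add is the passage from a Turing machine to polynomially long words in one three-manifold group, and the resulting limits on linking invariants.

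\subsection{Further directions}

The main remaining case is that of link complements in $S^3$. Our manifold $M_0$ is obtained by surgery on a fixed link, so the hardness holds for a link group modulo its longitudes. In the link group itself, a longitude is only required to commute with its meridian. This is too weak for our purposes, because we need $a_c$ and $b_d$ to commute at every position in a bracket. We do not know whether $\mathrm{LCS}_\Q$ is solvable in polynomial time for every link group, or for every one-relator group.

We also do not know whether $\mathrm{LCS}(G)$ is in $\PSPACE$ for every finitely presented $G$. The proof of Proposition~\ref{upper} uses linear algebra over a field. Part (3) shows that an integral version would have to deal with torsion whose order has exponentially many digits.

\appendix
\section{A further example}

We illustrate Lemma~\ref{phase} with $m=4$. Write $p,q,r,s$ for the four leaves, whose phases are $0,1,2,0$. The expansion of $[[p,q],[r,s]]$ has eight terms.
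\[
\begin{array}{c|c|c}
\text{term}&\text{phases}&\text{first pair out of phase}\\ \hline
+\,pqrs&0120&\text{none}\\
-\,pqsr&0102&10\\
-\,qprs&1020&10\\
+\,qpsr&1002&10\\
-\,rspq&2001&00\\
+\,rsqp&2010&10\\
+\,srpq&0201&02\\
-\,srqp&0210&02
\end{array}
\]
The initial scan in Programs 1 and 2 removes the last seven terms. With phases taken modulo two, the term $rspq$ would also survive, which is why we work modulo three.

\end{document}
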